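\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Uh}{{\mathcal U}}
\newcommand{\Vh}{{\mathcal V}}
\newcommand{\eX}{{\mathcal X}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\eb}{\mathfrak{b}}
\newcommand{\ef}{\mathfrak{f}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
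\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{dic}[theorem]{Dictionary}
\newtheorem{constr}[theorem]{Construction}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Lichtenbaum's special value formula for flows with a boundary map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lichtenbaum's conjecture \cite{Li1}, \cite{Li2} describes a Hasse--Weil zeta function at $s=0$ by finitely generated cohomology groups and a class $\psi$ of degree one. In \cite{D} Deninger proposed the same description for the Ruelle zeta function of a flow on a closed manifold $X$, with $\psi$ the class of a closed one-form which measures time along the orbits. He derived it for isometric flows, assuming that certain regularized determinants exist, and left open more general flows and the integers $s\neq0$. He also noted two limits of his setting. The periods of a closed one-form generate a finitely generated group, unlike the logarithms of the primes. And Fried's formula for geodesic flows \cite{Fr2} does not have Lichtenbaum's shape.

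We go beyond these limits by letting $\psi$ take its values in a sheaf of holomorphic germs. Suppose that $\pi_1X$ acts on a complex manifold $Y$, and that the orbits in the universal covering have ``endpoints'' in $Y$ which are attracting in the sense of definition \ref{admissible}. The germs of holomorphic functions at these endpoints form a sheaf $\Oh$ on $X$. A class $\psi$ in $H^1(X,\Oh)$ which is positive along the flow assigns a length to each closed orbit. Deninger's systems are the case where $Y$ is a point. Other examples are all quasigeodesic flows on closed hyperbolic manifolds, and geodesic flows with the lengths given by a projective Anosov representation. No hypothesis is made on the derivative of the flow. Its closed orbits may be degenerate or come in families, and they are counted with Fuller's index.

For these systems we prove three theorems. The $L$-functions of $\Oh$-modules are meromorphic on $\C$, and their order at every point is given by sheaf cohomology (theorem \ref{thm:L}). The Ruelle zeta function satisfies Lichtenbaum's formulas at $s=0$, with $\psi$ acting on the Hodge cohomology of $\Oh$ (theorem \ref{thm:zero}). For a flat $SL_2$-bundle and $Y=\PP^1$, the Selberg zeta function satisfies them at every integer $s=-m$ with $m$ large, and here $\psi$ acts on the ordinary cohomology of the $m$-th symmetric power (theorem \ref{thm:neg}). As an application, let $M$ be a hyperbolic $3$-manifold and $N$ a manifold of nonzero Euler characteristic, both closed, with $H^2(M\times N,\Q)=0$. Then the closed orbits of any quasigeodesic flow on $M\times N$ compute the volume of $M$, and in particular they exist (corollary \ref{volume}). When $N$ is a point, their existence is a case of Frankel's theorem \cite{Fra}.

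For $Y$ a point the relation between closed orbits and torsion is due to Milnor \cite{Mi2} and Fried \cite{Fr1}; see also \cite{GN}, \cite{HL}. Deninger's regularized determinants are studied in dimension three in \cite{AKM}. For locally symmetric geodesic flows, theorem \ref{thm:L} is a counterpart of Patterson's conjecture, proved by Bunke and Olbrich \cite{BO}. Meromorphic continuation is known for smooth Anosov flows \cite{GLP} and for projective Anosov groups \cite{DMS}. The value at zero for Anosov and pseudo-Anosov flows is the subject of \cite{DGRS}, \cite{CD}, \cite{JZ}, and by \cite{BL} it need not be the uncorrected torsion. These last results all use the hyperbolicity of the flow itself.

Without hyperbolicity there are no Markov partitions. We replace them by the nerve of a covering by long thin flow boxes. The flow orders this complex, and all its ascending links in the sense of Bestvina and Brady \cite{BB} are contractible. This turns its torsion into a determinant which counts cycles, much as for Forman's combinatorial flows \cite{Fo}. We combine it with the holomorphic transfer operators of Ruelle \cite{Ru} and Fried \cite{Fr3}. The use of Bol's operator at negative integers is modelled on Coleman's work on overconvergent modular forms \cite{Co}.

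Three limitations should be mentioned. The lengths are the periods of $\psi$, and in general not the periods of the given smooth flow. Our zeta functions are defined by closed orbits, and we prove nothing about regularized determinants on leafwise cohomology. Finally, multiplication by $\psi$ is not always acyclic, even for suspension flows. We therefore include its higher differentials. When they are absent, the formulas have Lichtenbaum's original shape.

\section{Lichtenbaum's formulas}

For a regular scheme $\eX$, separated and of finite type over $\Z$, Lichtenbaum predicts finitely generated groups $H^i_c(\eX,\Z)$ and a class $\psi$ in $H^1(\eX,\R)$ with three properties.\\[0.2cm]
{\bf a} The differential $D=\psi\,\cup$ on $H^{\bullet}_c(\eX,\R)=H^{\bullet}_c(\eX,\Z)\otimes\R$ is acyclic.\\[0.2cm]
{\bf b} The order of $\zeta_{\eX}$ at $s=0$ is $\sum_i(-1)^i\,i\,\rk H^i_c(\eX,\Z)$.\\[0.2cm]
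{\bf c} If $\ef$ is a basis of $H^{\bullet}_c(\eX,\Z)/\tors$, the leading coefficient is
\[
\zeta^*_{\eX}(0)=\pm\prod_i|H^i_c(\eX,\Z)_{\tors}|^{(-1)^i}\big/\det(H^{\bullet}_c(\eX,\R),D,\ef)\;.
\]

\noindent{\bf Explanation} For a finite dimensional graded vector space $V$ put $\lambda(V)=\bigotimes_i(\det V^i)^{(-1)^i}$. A homogeneous basis defines an element of this line. All such elements, and all isomorphisms between such lines, are taken up to sign. A differential $D$ of degree one gives a canonical isomorphism $\lambda(V)\cong\lambda(H^{\bullet}(V))$, compatible with short exact sequences \cite{Mi1}. If $D$ is acyclic, the image of $\tau\in\lambda(V)$ is a number $\det(V,D,\tau)$. For multiplication by $a$ from degree $0$ to degree $1$, with the standard bases, this number is $a$.

More generally, let $(E_j,D_j)_{j\ge1}$ be complexes with $E_1=V$, $E_{j+1}=H^{\bullet}(E_j)$ and $E_j=0$ for large $j$. We call this a {\em vanishing spectral sequence}. We write $\det(V,D_{\bullet},\tau)$ for the image of $\tau$ under $\lambda(E_1)\cong\lambda(E_2)\cong\ldots\cong\C$, and we put
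\[
\nu(V,D_{\bullet})=\sum_{j\ge1}\sum_i(-1)^i\,i\,\dim E^i_j\;.
\]
If $D_1$ is acyclic, these are the expressions in {\bf c} and {\bf b}.

\begin{prop}\label{bockstein}
Let $(C,d)$ be a bounded complex of finitely generated free $\C[[h]]$-modules, with a basis $\eb$, which is acyclic over $\C((h))$. Consider its Bockstein spectral sequence, in which $E_1=H^{\bullet}(C/hC)$ and $D_j$ is induced by $h^{-j}d$. It is a vanishing spectral sequence, and
\[
\det(C\otimes\C((h)),d,\eb)=\pm h^{-\nu(E_1,D_{\bullet})}\bigl(\det(E_1,D_{\bullet},\eb\bmod h)+O(h)\bigr)\;.
\]
\end{prop}

\begin{proof}
A change of basis multiplies the left side by a unit, and the determinant on the right by the constant term of that unit. By the theory of elementary divisors we may therefore assume that $C$ is multiplication by $h^k$ from degree $i$ to degree $i+1$. Then the left side is $h^{(-1)^ik}$. The terms $E_1,\ldots,E_k$ equal $C/hC$ and $E_{k+1}=0$. So $\nu=(-1)^{i+1}k$, and the determinant on the right is $\pm1$.
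\end{proof}

Call a local system $W$ of finite dimensional complex vector spaces on a closed manifold $X$ {\em unimodular} if its holonomy has determinant $\pm1$. The cells of a triangulation, with frames of $W$ of volume one, give a basis of the cochain complex. Its class
\[
\tau(X,W)\in\lambda(H^{\bullet}(X,W))
\]
is the Reidemeister torsion. Suppose that $W=W_{\Z}\otimes\C$ for a local system of lattices, and let $\ef$ be a basis of $H^{\bullet}(X,W_{\Z})/\tors$. Elementary divisors over $\Z$ show that
\begin{equation}\label{integral}
\tau(X,W)=\pm\prod_i|H^i(X,W_{\Z})_{\tors}|^{(-1)^{i+1}}\cdot\ef\;.
\end{equation}

\section{Flows with a boundary map}

Let $\phi^t$ be a smooth flow on a closed connected manifold $X$, with universal covering $\tX$ and deck group $\Gamma$. Let $\Gamma$ act holomorphically on a complex manifold $Y$ of dimension $p\ge0$. A {\em boundary map} is a continuous equivariant map
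\[
e:\tX\longrightarrow Y
\]
which is constant on the orbits of the lifted flow. The sheaves $e^{-1}\Oh_Y$ and $e^{-1}\Omega^k_Y$ descend to sheaves $\Oh$ and $\Omega^k$ on $X$.

All $\Oh$-modules $\Vh$ will be locally free of finite rank. Their fibres $\Vh|_x=\Vh_x/\mathfrak{m}_x\Vh_x$ form a continuous vector bundle. Along an orbit $\Vh$ is locally constant. Hence an orbit segment $\gamma$ from $x$ to $\phi^tx$ induces a linear map
\[
\gamma^*:\Vh|_{\phi^tx}\longrightarrow\Vh|_x\;.
\]

Represent a class $\psi\in H^1(X,\Oh)$ by a cocycle $(\psi_{ij})$ on a finite open covering $(O_i)$. The values $\psi_{ij}(x)\in\Oh|_x=\C$ are continuous in $x$ and locally constant along orbits. Choose continuous functions $u_i$ on $O_i$ with $u_i(x)-u_j(x)=\psi_{ij}(x)$. Let $a(x,t)\in\C$ be the total increment of the functions $u_i$ along the segment from $x$ to $\phi^tx$. Other choices change it by $u(\phi^tx)-u(x)$ for a continuous function $u$.

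\begin{defn}\label{admissible}
The system $(X,\phi,e,\psi)$ is admissible if there are constants $c,C>0$ such that for all orbit segments $\gamma$ from $x$ to $\phi^tx$ with $t\ge0$ we have
\[
\|\gamma^*:\Omega^1|_{\phi^tx}\to\Omega^1|_x\|\le Ce^{-ct}\qquad\mbox{and}\qquad\RRe a(x,t)\ge ct-C\;.
\]
\end{defn}

The first condition says that $e$ is an attracting invariant section of the flat bundle $\tX\times_{\Gamma}Y$. The second one excludes fixed points. By a {\em closed orbit} $\gamma$ we mean a periodic orbit together with one of its periods $T>0$, which is $\mu_{\gamma}$ times the least one. Its {\em length} is $l(\gamma)=a(x,T)$ for $x$ on $\gamma$.

\begin{examples}\label{examples}\em
{\bf 1} Let $Y$ be a point, and let $\psi$ be the class of a closed one-form which takes the value $1$ on the vector field of the flow. Then $l(\gamma)=T$. These are the foliated flows of \cite{D}, without any isometry condition.

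{\bf 2} Let $\E$ be a flat real vector bundle on $X$ with a continuous flow invariant line subbundle $\E^u$. Assume that parallel transport along the flow uniformly expands $\E^u$ and uniformly contracts $\mathrm{Hom}(\E^u,\E/\E^u)$. Then $\E^u$ defines a boundary map into the complex projective space of the fibre. The tautological module $\Oh(-1)$ has a cocycle $G_{ij}$ with real values. Put $\psi_{ij}=-\log(\pm G_{ij})$, with the sign and branch for which the values are real. The system is admissible, and $e^{l(\gamma)}$ is the spectral radius of the holonomy of $\gamma$. A projective Anosov representation of the fundamental group of a closed negatively curved manifold gives such a bundle over the geodesic flow \cite{La}. The lengths can generate a group of infinite rank, as they do for compact arithmetic surfaces.

{\bf 3} Let $f:X\to M$ be a smooth map to a closed hyperbolic $n$-manifold. Call $\phi$ {\em quasigeodesic} if $\dist(\tilde fx,\tilde f\phi^tx)\ge ct-C$ for all $x\in\tX$ and $t\ge0$. By the Morse lemma the image of each orbit stays at a uniformly bounded distance from a geodesic, whose backward endpoint depends continuously on the orbit. This endpoint is a light ray $\E^u$ in $\R^{n,1}$, and we are in example 2. The length $l(\gamma)$ is that of the closed geodesic homotopic to $f(\gamma)$.

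{\bf 4} Admissibility is preserved by pull back along maps which commute with the flows. So the dynamics in the fibres of such a map may be arbitrary.
\end{examples}

\begin{constr}\em
For an $\Oh$-module $\Vh$ and a closed orbit $\gamma$ through $x$ put
\[
b(\gamma)=\frac{\tr(\gamma^*\mid\Vh|_x)}{\det(1-\gamma^*\mid\Omega^1|_x)}\;.
\]
If all closed orbits are nondegenerate, let $\varepsilon_{\gamma}=\sgn\det(1-P_{\gamma})$, where $P_{\gamma}$ is the linearized return map. We define
\begin{equation}\label{defL}
L(s,\Vh)=\exp\sum_{\gamma}\frac{\varepsilon_{\gamma}}{\mu_{\gamma}}\,b(\gamma)\,e^{-sl(\gamma)}\;.
\end{equation}
Terms of equal length are always collected before summing.

In general, $l$ and $b$ are locally constant on $\Ch=\{(x,T):\phi^Tx=x,\ T>0\}$. Indeed, if $\phi^T\tilde x=g\tilde x$ with $g\in\Gamma$, then $e(\tilde x)$ is an attracting, hence isolated, fixed point of $g^{-1}$. Nearby closed orbits therefore have the same $g$ and the same value of $e$, and the same cocycles are evaluated along them. The sets $\{\RRe l\le\mathrm{const}\}$ are compact. So each level set of $(l,b)$ is compact and open in $\Ch$ and has a Fuller index \cite{Fu}. This is the sum of $\varepsilon_{\gamma}/\mu_{\gamma}$ over the closed orbits into which the level set splits under any small nondegenerate perturbation of the flow. We read \eqref{defL} as the sum over the level sets, weighted by these indices.

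The Ruelle zeta function of a local system $W$ is defined in the same way, with $\tr(\gamma^*\mid W_x)$ in place of $b(\gamma)$. Thus
\begin{equation}\label{factor}
\zeta(s,W)=\prod_{k=0}^pL(s,\Omega^k\otimes W)^{(-1)^k}\;.
\end{equation}
\end{constr}

If the signs $\varepsilon_{\gamma}$ do not change under iteration, $\zeta(s,\C)$ is the product of the factors $(1-e^{-sl(\gamma)})^{-\varepsilon_{\gamma}}$ over the primitive closed orbits, as in \cite{D}.

Suppose that the sections of $\Vh$ are the families $(f_i)$ with $f_i=G_{ij}f_j$. Let $\Vh\tw{s}$ be the module with the cocycle $e^{-s\psi_{ij}}G_{ij}$. Replacing $s$ by $s+h$ and calculating modulo the powers of $h$ gives a tower of $\Oh$-modules. Its connecting maps define a {\em Bockstein spectral sequence} with
\[
E_1=H^{\bullet}(X,\Vh\tw{s})\qquad\mbox{and}\qquad D_1=-\psi\,\cup\;.
\]

\begin{dic}\em\mbox{}\\[0.2cm]
\begin{tabular}{p{6cm}|p{7cm}}
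foliated flows of \cite{D} & admissible systems\\ \hline
constant sheaf & sheaf $\Oh$ of germs at the endpoints\\ \hline
class of the closed one-form & $\psi\in H^1(X,\Oh)$\\ \hline
period of a closed orbit & length $l(\gamma)$\\ \hline
cohomology on which $\psi$ acts & $\bigoplus_kH^{\bullet-k}(X,\Omega^k)$
\end{tabular}
\end{dic}

\section{Flow boxes}

In this section $\phi$ is any smooth flow without fixed points. Choose a Riemannian metric for which it has speed at most one.

\begin{defn}
Fix numbers $0<\theta<\eta$ and an integer $d_0$. A box cover of width $w$ consists of a finite open covering $\Uh=(U_{\alpha})$ of $X$, points $x_{\alpha}\in\overline{U}_{\alpha}$, and a direction $\alpha\to\beta$ on each edge of the nerve $K$, with the following properties.\\[0.1cm]
{\bf i} All nonempty intersections $U_{\sigma}$ are contractible, and $\dim K<d_0$.\\[0.1cm]
{\bf ii} The directions order each simplex linearly. For every $\alpha$ the ascending link, which consists of the faces opposite to $\alpha$ in the simplices with first vertex $\alpha$, is nonempty and contractible.\\[0.1cm]
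{\bf iii} $U_{\alpha}$ lies within distance $w$ of $\phi^{[0,\eta]}x_{\alpha}$. If $\alpha\to\beta$, then $\dist(x_{\beta},\phi^tx_{\alpha})\le w$ for some $t\in[\theta,\eta]$.
\end{defn}

Only {\bf iii} refers to the flow. So a box cover of small width for a flow close to $\phi$ is also a box cover of small width for $\phi$.

\begin{lemma}\label{boxes}
For every small $\eta>0$ there are $\theta$ and $d_0$ such that each smooth flow whose vector field is sufficiently $C^1$-close to that of $\phi$ has box covers of arbitrarily small width.
\end{lemma}

\begin{proof}
Put $t_1=\eta/4$. For small $\eta$ there is no closed orbit of period $\le20t_1$. Choose finitely many disjoint closed transversal discs $\Sigma_i$, and closed discs $\Sigma_i'$ in their interiors, such that every open orbit segment of duration $t_1$ meets the interior of some $\Sigma_i'$. (To make given discs disjoint, cover them one after the other by tiny discs and push these slightly along the flow.) Let $t_0\le t_1$ be positive and smaller than the least return time to $\Sigma=\bigcup\Sigma_i$. These properties persist for nearby flows. We fix one of them and call it $\phi$ again.

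Identify each $\Sigma_i$ with a Euclidean disc. There is a $J$, depending only on $\dim X$, such that for every small $\rho$ we can cover $\Sigma_i'$ by finitely many open balls of radius $\rho$ and colour them by $0,\ldots,J-1$, balls of the same colour being disjoint. Put $\theta=t_0/J$. For a ball $\alpha$ of colour $j$, let $b_{\alpha}$ and $x_{\alpha}$ be the images of the ball and of its centre under $\phi^{j\theta}$. The bases $b_{\alpha}$ are pairwise disjoint. Consecutive times at which an orbit meets a base differ by at least $\theta$ and at most $2t_1$. For small $\rho$ we can choose $t_{\alpha}\in[3t_1,4t_1]$ such that $\phi^{t_{\alpha}}(b_{\alpha})$ misses the compact transversal $\bigcup_{j<J}\phi^{j\theta}\Sigma$, and hence all bases. The sets
\[
U_{\alpha}=\phi^{(0,t_{\alpha})}(b_{\alpha})
\]
cover $X$, and no point lies in more than $\eta/\theta+1$ of them.

The flow gives coordinates $(z,t)$, with $z$ in a transversal disc of fixed radius around $x_{\alpha}$ and $|t|<10t_1$. For small $\rho$, each $U_{\beta}$ which meets $U_{\alpha}$ lies in this chart and has the form
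\[
\{(z,t):z\in c_{\beta},\ f_{\beta}(z)<t<f_{\beta}(z)+t_{\beta}\}\;.
\]
Here $c_{\beta}$ is the image of a ball of radius $\rho$ under a diffeomorphism which, with its inverse, is uniformly $C^2$-bounded. So it is convex for small $\rho$. For $\beta\ne\beta'$ the functions $f_{\beta}-f_{\beta'}$ and $f_{\beta}+t_{\beta}-f_{\beta'}$ have no zero on the connected set $c_{\beta}\cap c_{\beta'}$. Hence a nonempty intersection of boxes is a bundle of nonempty intervals over the intersection of the $c_{\beta}$, and the order in which orbits enter these boxes is the same at all its points. We direct the edges by this order. This gives {\bf i}, the first part of {\bf ii}, and {\bf iii} with $w=O(\rho)$.

The ascending link of $\alpha$ is the nerve of the sets $U_{\alpha}\cap U_{\beta}$ with $\alpha\to\beta$. It is therefore homotopy equivalent to their union. Boxes have duration at least $3t_1$, and a new one begins after time at most $2t_1$. So this union meets each flow line of $U_{\alpha}$ in an interval which contains $(2t_1,t_{\alpha})$. It retracts along the flow to a copy of $b_{\alpha}$.
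\end{proof}

A {\em coefficient system} $B$ on $K$ consists of modules $B_{\alpha}$ and maps $R_{\alpha\beta}:B_{\beta}\to B_{\alpha}$ for $\alpha\to\beta$, such that $R_{\alpha_0\alpha_1}R_{\alpha_1\alpha_2}=R_{\alpha_0\alpha_2}$ on each triangle. A cochain $v\in C^i(B)$ assigns an element of $B_{\alpha_0}$ to each simplex $\alpha_0\to\ldots\to\alpha_i$. The differential is
\[
(dv)(\alpha_0,\ldots,\alpha_{i+1})=R_{\alpha_0\alpha_1}v(\alpha_1,\ldots,\alpha_{i+1})+\sum_{j\ge1}(-1)^jv(\alpha_0,\ldots,\hat{\alpha}_j,\ldots,\alpha_{i+1})\;.
\]
Let $\delta$ be the operator given by the last sum. Then $(C(B),\delta)=\bigoplus_{\alpha}S_{\alpha}\otimes B_{\alpha}$, where $S_{\alpha}$ is, up to a shift, the augmented integral cochain complex of the ascending link. It is acyclic. So we can fix a decomposition $S_{\alpha}=A_{\alpha}\oplus\delta A_{\alpha}$ into graded free abelian groups, with $\delta$ injective on $A_{\alpha}$. Putting $A=\bigoplus A_{\alpha}\otimes B_{\alpha}$ we have $C(B)=A\oplus\delta A$. The component of $d$ from $A$ to $\delta A$ is
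\begin{equation}\label{normal}
\delta\circ(1-F)\;,\qquad\mbox{where}\quad F=(n_{\alpha\beta}\otimes R_{\alpha\beta})_{\alpha\to\beta}\;.
\end{equation}
The maps $n_{\alpha\beta}:A_{\beta}\to A_{\alpha}$ preserve the degree and do not depend on $B$. We write $\str$ for the alternating sum of traces and $\sdet$ for the alternating product of determinants, with degree zero counted positively.

Suppose that $B_{\alpha}=B_{\alpha}'\oplus B_{\alpha}''$, hence $A=A'\oplus A''$, and let $F''$ be the block of $F$ from $A''$ to $A''$. If $1-F''$ is invertible, then $dA''$ projects isomorphically to $\delta A''$. Therefore $A''\oplus dA''$ is an acyclic subcomplex, and
\begin{equation}\label{reduce}
C'=C(B)/(A''\oplus dA'')\cong A'\oplus\delta A'
\end{equation}
has the same cohomology as $C(B)$. In particular $C(B)$ is acyclic if $1-F$ is invertible. In $C'$ the component of the differential from $A'$ to $\delta A'$ is $\delta$ times the Schur complement of $1-F''$ in $1-F$.

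Assume in addition that the $B_{\alpha}$ are Hilbert spaces, the decompositions are orthogonal, the $B'_{\alpha}$ are finite dimensional and the $R_{\alpha\beta}$ are of trace class. For a homogeneous basis $\ea$ of $A'$, the class $[\ea,\delta\ea]\in\lambda(C')$ does not depend on $\ea$. We put
\[
\tau(B)=\sdet(1-F'')\cdot[\ea,\delta\ea]\ \in\ \lambda(H^{\bullet}(C(B)))\;.
\]
We shall use three properties of this element.\\[0.2cm]
{\bf T1} If $1-F$ is invertible, then $\tau(B)=\pm\sdet(1-F)$. Indeed, the basis $(\ea,d\ea)$ of $C'$ has determinant $1$, and it differs from $(\ea,\delta\ea)$ by the Schur complement. In finite dimensions this holds over any field.\\[0.2cm]
{\bf T2} Let $0\to B^1\to B^2\to B^3\to0$ be an exact sequence of such systems, with bounded maps which respect the decompositions. Then $\tau(B^2)=\pm\tau(B^1)\otimes\tau(B^3)$ under the long exact sequence. For the complexes \eqref{reduce} form a short exact sequence with compatible bases, and the Fredholm determinants multiply.\\[0.2cm]
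{\bf T3} If $B_{\alpha}=B'_{\alpha}=W(U_{\alpha})$ for a unimodular local system $W$, and $\eta,w$ are small, then $\tau(B)=\pm\tau(X,W)$. Indeed, $\tau(B)$ is the Reidemeister torsion of $K$, because the $S_{\alpha}$ were decomposed over $\Z$. The homotopy equivalence $K\to X$ of the nerve theorem has homotopies whose tracks in $X$ have diameter $O(\eta+w)$. By Ferry's theorem \cite{Fe}, a homotopy equivalence from a finite complex to $X$ with sufficiently small tracks is simple.\\

For a directed cycle $\xi=(\alpha_0\to\alpha_1\to\ldots\to\alpha_k=\alpha_0)$ with a marked initial vertex, put
\[
n_{\xi}=\frac1k\str(n_{\alpha_0\alpha_1}\cdots n_{\alpha_{k-1}\alpha_k})\;.
\]
These numbers add up to Fuller indices.

\begin{lemma}\label{index}
Let $\gamma$ be a hyperbolic primitive closed orbit. It has arbitrarily small tubular neighbourhoods $Q$ with the following property. For all box covers of sufficiently small width and all $m\ge1$, the sum of $n_{\xi}$ over the directed cycles which have all their points $x_{\alpha}$ in $Q$ and wind $m$ times around $\gamma$ is $\varepsilon_{\gamma^m}/m$.
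\end{lemma}

\begin{proof}
Near $\gamma$ the flow is topologically conjugate to its linearization on the sum of the stable and unstable bundles \cite{PS}. Let $u$ be the rank of the unstable bundle, and let $\Delta=1$ if it is orientable and $\Delta=-1$ otherwise. Then $\varepsilon_{\gamma^m}=(-1)^u\Delta^m$. Choose norms $|x|_-$ and $|x|_+$ of the two components which decrease and increase, respectively, at an exponential rate. In time $\eta$ they change at most by a factor $\kappa/2$, for some $\kappa>2$. For $\kappa\le a\le\kappa^5$ put
\[
P_a=\{|x|_-<a,\ |x|_+<a\}\;,\qquad P_a'=P_a\cap\{|x|_+>1/a\}\;,\qquad Q_a=P_a\setminus P_a'\;.
\]
By scaling the norms we make these sets as small as we like. The pairs $(P_a,P'_a)$ increase with $a$, and the inclusions are homotopy equivalences.

Let $K_a$ and $K'_a$ be the full subcomplexes of $K$ on the vertices with $x_{\alpha}$ in $P_a$ and $P'_a$, respectively. For small width, an edge which starts in $Q_a$ ends in $P_a$, and an edge of $K_a$ which starts in $P'_a$ ends in $P'_a$. Hence the relative cochain complex of $(K_a,K'_a)$ with coefficients in a local system $B$ is
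\[
C_a=\bigoplus_{x_{\alpha}\in Q_a}S_{\alpha}\otimes B_{\alpha}\;.
\]
It has the form \eqref{normal}, with $F$ replaced by its block $F_a$ on these vertices. For fixed $a<a'$, the kernel of the restriction $C_{a'}\to C_a$ involves only vertices with $|x_{\alpha}|_-\ge a$, and the cokernel only vertices with $|x_{\alpha}|_+>1/a'$. For small width the respective norm is strictly monotone along edges between such vertices. The corresponding blocks of $F$ are thus nilpotent, and kernel and cokernel are acyclic. So $C_{a'}\to C_a$ is a quasi-isomorphism.

Write $\mathbf{P}_a=(P_a,P'_a)$, and let $\mathbf{U}_a$ be the pair formed by the unions of the boxes in $K_a$ and $K'_a$. By {\bf iii} we have
\[
\mathbf{U}_{\kappa}\subset\mathbf{P}_{\kappa^2}\subset\mathbf{U}_{\kappa^3}\subset\mathbf{P}_{\kappa^4}\;.
\]
By the nerve theorem and the above, both composites of two consecutive inclusions induce isomorphisms on cohomology. Hence so does each inclusion.

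Take $Q=Q_{\kappa}$, and let $B$ be the free rank one system over $\Q[y,y^{-1}]$ on which $\gamma^*=y$. By the Thom isomorphism the only cohomology of $C_{\kappa}$ is $\Q[y,y^{-1}]/(1-\Delta y)$, in degree $u+1$. Each edge advances along $\gamma$ by a time at least $\theta/2$, so every directed cycle in $Q$ has positive winding number. In each degree, $\det(1-F_{\kappa})$ is therefore a polynomial in $y$ with constant term $1$. By {\bf T1} and elementary divisors,
\[
\sdet(1-F_{\kappa})=(1-\Delta y)^{(-1)^u}
\]
up to a unit of $\Q[y,y^{-1}]$. Evaluation at $y=0$ shows that this unit is $1$. The coefficient of $y^m$ in $-\log$ of this identity gives the assertion.
\end{proof}

\section{The divisor of an $L$-function}

\begin{theorem}\label{thm:L}
Let $(X,\phi,e,\psi)$ be admissible and let $\Vh$ be an $\Oh$-module.\\[0.2cm]
{\bf a} The cohomology $H^{\bullet}(X,\Vh\tw{s})$ is finite dimensional for all $s\in\C$, and its Bockstein spectral sequence is a vanishing one. The cohomology is zero for $s$ outside a discrete set, and for all large real $s$.\\[0.2cm]
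{\bf b} The series in \eqref{defL} converges absolutely for large real $s$ and tends to zero as $s\to+\infty$. The function $L(s,\Vh)$ is a quotient of entire functions of order at most $p+1$.\\[0.2cm]
{\bf c} For all $s_0\in\C$ we have $\ord_{s=s_0}L(s,\Vh)=\nu(H^{\bullet}(X,\Vh\tw{s_0}),D_{\bullet})$.
\end{theorem}

\begin{proof}
{\bf Step 1: Balls in $Y$.} Choose a continuous $\Gamma$-invariant hermitian metric on $e^*TY$. Replace $\|v\|^2_x$ by $\int_0^{\infty}e^{ct}\|v\|^2_{\phi^tx}\,dt$, and add the function $T^{-1}\int_0^Ta(x,t)\,dt$ with large $T$ to all $u_i$. With a new $c>0$ we then have
\begin{equation}\label{adapted}
\|v\|_{\phi^tx}\le e^{-ct}\|v\|_x\qquad\mbox{and}\qquad\RRe a(x,t)\ge ct\qquad\mbox{for all }t\ge0\;.
\end{equation}
For $x\in\tX$ choose a chart $\kappa_x$ of $Y$, centred at $e(x)$, whose derivative there is an isometry for $\|\ \|_x$. We do this equivariantly, using over a compact fundamental domain only finitely many charts followed by affine maps. Continuity in $x$ is not required. Let $Y_x(r)$ be the ball $|\kappa_x|<r$. From now on nearby points of $X$ are tacitly lifted to nearby points of $\tX$.

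Let $\Vh$, of rank $q$, and $\psi$ be given by cocycles $G_{ij}$ and $\psi_{ij}$ on $(O_i)$. After shrinking this covering, compactness gives an $r_0>0$ such that their germs at any $x\in O_i\cap O_j$ extend to $Y_x(2r_0)$, with uniform bounds. These extensions represent the cocycles at all points of $O_i\cap O_j$ within a fixed distance of $x$. Take $\eta$ small compared with this distance, with the Lebesgue number of $(O_i)$ and with the injectivity radius. Then fix $\theta$ and $d_0$ by lemma \ref{boxes}.

For small $\eta$ and $r_0$, Taylor's formula gives the following. If $|t|\le\eta$, $\dist(y,\phi^tx)\le w$ and $|z|\le r_0$, then
\[
|\kappa_y\kappa_x^{-1}(z)|\le k(t)\,|z|+C|z|^2+o(1)\qquad(w\to0)\;,
\]
uniformly, where $k(t)=e^{-ct}$ for $t\ge0$ and $k(t)=3/2$ for $t<0$. Here we use that $e$ is continuous and constant along orbits.

Given a box cover, choose $i(\alpha)$ such that $O_{i(\alpha)}$ contains the $4\eta$-ball around $x_{\alpha}$. Write $Y_{\alpha}=Y_{x_{\alpha}}$ and $u_{\alpha}=u_{i(\alpha)}(x_{\alpha})$. For $\alpha\to\beta$ let $G_{\alpha\beta}$ and $\psi_{\alpha\beta}$ be the extensions of the germs of $G_{i(\alpha)i(\beta)}$ and $\psi_{i(\alpha)i(\beta)}$ at $x_{\beta}$. At the centre of $Y_{\beta}$ the function $\psi_{\alpha\beta}-u_{\alpha}+u_{\beta}$ has the value $a(x_{\alpha},t)+o(1)$, with $t\ge\theta$.

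After decreasing $r_0$ there is therefore a $\vartheta<1$ with the following property. For each $r_1>0$, all box covers of sufficiently small width satisfy, for $r_1\le r\le r_0$,
\begin{gather}
Y_{\alpha}(r)\subset Y_{\beta}(\vartheta r)\quad\mbox{if }\alpha\to\beta\;,\qquad Y_x(r/2)\Subset Y_y(r)\quad\mbox{if }x,y\in\overline{U}_{\alpha}\;,\label{nested}\\
\RRe(\psi_{\alpha\beta}-u_{\alpha}+u_{\beta})\ge c\theta/2\quad\mbox{on }Y_{\beta}(r_0)\quad\mbox{if }\alpha\to\beta\;.\label{positive}
\end{gather}
We call such a cover {\em $r_1$-thin}.

Let $B_{\alpha}(r)$ be the Hilbert space of square integrable holomorphic maps $Y_{\alpha}(r)\to\C^q$. With the maps
\[
R_{\alpha\beta}(s)f=e^{-s\psi_{\alpha\beta}}G_{\alpha\beta}f\big|_{Y_{\alpha}(r)}
\]
these spaces form a coefficient system $B(r)$, by the identity theorem. Its complex is a subcomplex of the alternating \v{C}ech complex $\check C(\Uh,\Vh\tw{s})$.

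If $r<r'<r/\vartheta$, then $R_{\alpha\beta}(s)$ maps $B_{\beta}(r)$ into $B_{\alpha}(r')$. So on $C(B(r))/C(B(r'))$ the differential is $\delta$, and this quotient is acyclic. Thus the cohomology $H_{\Uh}$ of $C(B(r))$ is the same for all $r\in[r_1,r_0]$.

\medskip
{\bf Step 2: Comparison with sheaf cohomology.}

{\bf Claim:} {\em There is an $r_1>0$ such that $H_{\Uh}\to H^{\bullet}(X,\Vh\tw{s})$ is bijective for all $r_1$-thin covers. The same $r_1$ serves for all $s$, and for the modules $\Vh\tw{s+h}$ modulo all powers of $h$.}

The argument only uses that the cocycle extends to the balls of radius $2r_0$, so we write it for $\Vh$. Let $\Vh_{(r)}$ be the subsheaf of sections whose germ at each point $x$ extends to $Y_x(r)$, and put $H_r=H^{\bullet}(X,\Vh_{(r)})$. Since $X$ is compact, $H^{\bullet}(X,\Vh)$ is the direct limit of the $H_r$ as $r\to0$.

For an $r_1$-thin cover and $2r_1\le r\le r_0$, formula \eqref{nested} gives inclusions of sheaves on $U_{\alpha}$,
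\begin{equation}\label{sandwich}
\Vh_{(r)}\subset\underline{B_{\alpha}(r/2)}\subset\Vh_{(r/4)}\;,
\end{equation}
where the middle one is constant. As the $U_{\sigma}$ are contractible, the maps $H^k(U_{\sigma},\Vh_{(r)})\to H^k(U_{\sigma},\Vh_{(r/4)})$ vanish for $k>0$. Consider the cone of $\check C(\Uh,\Vh_{(r)})\to R\Gamma(X,\Vh_{(r)})$. Its cohomology has a natural filtration with at most $d_0$ graded pieces, which are subquotients of sums of these groups. It is therefore killed by the passage from $r$ to $r'=r/4^{d_0}$. The same then holds for the kernel and cokernel of $\check H^{\bullet}(\Uh,\Vh_{(r)})\to H_r$. By \eqref{sandwich} we also have
\[
\check C(\Uh,\Vh_{(r')})\subset C(B(r'/2))\subset\check C(\Uh,\Vh_{(r'/4)})\;.
\]
Put $\Lambda=4^{d_0+1}$. It follows that for $\Lambda r_1\le r\le r_0/2$ the map $H_{\Uh}\to H_r$ is injective, and that $H_{\Uh}$ and $H_r$ have the same image in $H_{r/\Lambda}$.

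Let $I_r$ be the image of $H_{r_0/2}$ in $H_r$, and put $r_2=r_0/2\Lambda$. For $r\le r_2$ and any $(r/\Lambda)$-thin cover we conclude that $H_{\Uh}\to I_r$ is bijective, and that $H_{\Lambda r}$ maps into $I_r$. Such covers exist for every $r$, and they are also $(r_2/\Lambda)$-thin. Hence all maps $I_{r_2}\to I_r$ are bijective, and $H^{\bullet}(X,\Vh)=I_{r_2}$. This proves the claim with $r_1=r_2/\Lambda$. We call the covers which are $r_1$-thin for this value simply {\em thin}.

\medskip
{\bf Step 3: Determinants.} Fix $r=r_0/2$ and a thin cover. Let $F_s$ be the operator \eqref{normal} for $B(r)$. The map $R_{\alpha\beta}(s)$ is the restriction from a ball of radius $r$ to one of radius $\vartheta r$, followed by an operator of norm at most $Ce^{C|s|}$. The restriction is diagonal on monomials. For $p>0$ the $j$-th singular value of $F_s$ is thus at most $C\exp(C|s|-c'j^{1/p})$ with $c'>0$. For $p=0$ the space is finite dimensional. In either case $\det(1-F_s)$ is, in each degree, entire of order at most $p+1$.

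By \eqref{positive}, after conjugation with the scalars $e^{su_{\alpha}}$ the trace norm of $F_s$ tends to zero as $s\to+\infty$. So $1-F_s$ is invertible for large real $s$ and outside a discrete set, and
\[
Z_{\Uh}(s)=\sdet(1-F_s)^{-1}
\]
is a meromorphic function which tends to $1$ as $s\to+\infty$.

For later use we allow more general Hilbert spaces $B_{\alpha}$, with continuous inclusions
\begin{equation}\label{between}
B_{\alpha}(r')\subset B_{\alpha}\subset B_{\alpha}(r)\qquad\mbox{for all }r'\in(r,r_0]\;.
\end{equation}
Since $R_{\alpha\beta}(s)$ is a trace class map from $B_{\beta}(r)$ to $B_{\alpha}$, they give the same cohomology, as in step 1, and the same determinants.

Fix $s_0$ and finite dimensional subspaces $B'_{\alpha}$ such that $\|F''_{s_0}\|<1$. They exist because $F_{s_0}$ is compact. For $s=s_0+h$ near $s_0$, the complex \eqref{reduce} is a fixed finite dimensional space with a differential which is holomorphic in $h$. It is acyclic for small $h\ne0$. The same reduction applies modulo $h^j$. So by the claim its Bockstein spectral sequence is that of $H^{\bullet}(X,\Vh\tw{s_0})$. Proposition \ref{bockstein} and {\bf T1} now give {\bf a} and the formulas
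\begin{equation}\label{leading}
\begin{split}
\ord_{s=s_0}Z_{\Uh}(s)&=\nu(H^{\bullet}(X,\Vh\tw{s_0}),D_{\bullet})\;,\\
Z^*_{\Uh}(s_0)&=\pm\det(H^{\bullet}(X,\Vh\tw{s_0}),D_{\bullet},\tau(B))^{-1}\;,
\end{split}
\end{equation}
where $\tau(B)$ is formed at $s=s_0$.

In particular the divisor of $Z_{\Uh}$ does not depend on $\Uh$. By Hadamard's theorem the quotient of two such functions is the exponential of a polynomial. It tends to $1$ as $s\to+\infty$, so it equals $1$. Hence $Z_{\Uh}$ is the same function for all thin covers.

\medskip
{\bf Step 4: Closed orbits.} It remains to show that $Z_{\Uh}(s)=L(s,\Vh)$. Let $\xi$ be a directed cycle with $k$ edges, and let $g\in\Gamma$ carry the initial point of a lift to its end point. The product of the $R_{\alpha\beta}(s)$ along $\xi$ has the form
\[
f\longmapsto e^{-s\Psi}\,G\cdot(f\circ g^{-1})\;,
\]
where $\Psi$ is the sum of the $\psi_{\alpha\beta}$ and $G$ is the product of the $G_{\alpha\beta}$. By \eqref{nested}, $g^{-1}$ maps the ball $Y_{\alpha_0}(r)$ into a relatively compact subset. So it has a unique fixed point $z$ there, and the trace of the operator is $b_{\xi}e^{-sl_{\xi}}$ with
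\[
l_{\xi}=\Psi(z)\;,\qquad b_{\xi}=\tr G(z)/\det(1-T_zg^{-1})\;,
\]
see \cite{Ru}. By \eqref{positive} we have $\RRe l_{\xi}\ge kc\theta/2$. The number of cycles with $k$ edges and the numbers $|n_{\xi}b_{\xi}|$ grow at most exponentially in $k$. Thus
\begin{equation}\label{cycles}
\log Z_{\Uh}(s)=\sum_{\xi}n_{\xi}\,b_{\xi}\,e^{-sl_{\xi}}\;,
\end{equation}
with absolute convergence for large real $s$. Such a series is determined by its sum, since a trigonometric polynomial which tends to zero vanishes. So the total coefficient of each $e^{-sl}$ is independent of the thin cover.

Say that $\xi$ {\em follows} a closed orbit $\gamma=(x,T)$ if there are times $0=t_0<\ldots<t_k=T$, with gaps at most $2\eta$, such that $x_{\alpha_j}$ is close to $\phi^{t_j}x$. Suppose that these distances are below a sufficiently small constant, which does not depend on the cover. Then $\xi$ and $\gamma$ have the same deck transformation, and the value of $e$ on the lift of $\gamma$ lies in all the balls $Y_{\alpha_j}(r)$. It is therefore the fixed point $z$. Moreover $\gamma$ runs through the sets $O_{i(\alpha_j)}$ in turn. Hence
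\begin{equation}\label{same}
l_{\xi}=l(\gamma)\qquad\mbox{and}\qquad b_{\xi}=b(\gamma)\;.
\end{equation}

Fix $l_0$. The cycles with $\RRe l_{\xi}\le l_0$ have at most $k_0=2l_0/c\theta$ edges. By \eqref{adapted}, the closed orbits with $\RRe l(\gamma)\le l_0$ have period at most $k_0\eta$. By the Kupka--Smale theorem there is a smooth flow $\phi'$, as close to $\phi$ as we like, all of whose closed orbits are hyperbolic. Its closed orbits $\gamma'$ of period at most $k_0\eta+1$ are finite in number. By compactness each of them is close to a closed orbit of $\phi$, and so to exactly one level set of $(l,b)$.

Now take a box cover for $\phi'$ of very small width. It is thin for $\phi$. By {\bf iii} and compactness, each cycle with at most $k_0$ edges follows one of the $\gamma'$ as closely as we like. Conversely, the cycles which lemma \ref{index} attaches to $\gamma'$ have a bounded number of edges, so they follow $\gamma'$. By \eqref{same} they all carry the values $(l,b)$ of the level set near $\gamma'$. By lemma \ref{index} their numbers $n_{\xi}$ add up to $\varepsilon_{\gamma'}/\mu_{\gamma'}$. The sum over the $\gamma'$ near a level set is its Fuller index. So \eqref{cycles} and the series in \eqref{defL} have the same terms with $\RRe l\le l_0$. As $l_0$ is arbitrary, they agree. This proves {\bf b}, and \eqref{leading} gives {\bf c}.
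\end{proof}

\section{Special values}

For a local system $W$ the holomorphic Poincar\'e lemma gives a resolution
\begin{equation}\label{derham}
0\longrightarrow W\longrightarrow\Oh\otimes W\xrightarrow{\ \partial\ }\Omega^1\otimes W\xrightarrow{\ \partial\ }\ldots\xrightarrow{\ \partial\ }\Omega^p\otimes W\longrightarrow0\;.
\end{equation}
Put
\[
\HH^i(X,W)=\bigoplus_kH^{i-k}(X,\Omega^k\otimes W)\;.
\]
This space is finite dimensional by theorem \ref{thm:L}. Breaking \eqref{derham} into short exact sequences we get an isomorphism
\[
\lambda(H^{\bullet}(X,W))\cong\lambda(\HH^{\bullet}(X,W))\;,
\]
by which we identify the two lines. The Bockstein spectral sequences of the summands give one for $\HH^{\bullet}(X,W)$, with $D_1=-\psi\,\cup$.

\begin{theorem}\label{thm:zero}
Let $(X,\phi,e,\psi)$ be admissible and let $W$ be a unimodular local system. Then $\zeta(s,W)$ is meromorphic on $\C$, and the following assertions hold.\\[0.2cm]
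{\bf a} The Bockstein spectral sequence of $\HH^{\bullet}(X,W)$ is a vanishing one.\\[0.2cm]
{\bf b} $\ord_{s=0}\zeta(s,W)=\nu(\HH^{\bullet}(X,W),D_{\bullet})$.\\[0.2cm]
{\bf c} $\zeta^*(0,W)=\pm\det(\HH^{\bullet}(X,W),D_{\bullet},\tau(X,W))^{-1}$. In particular, if $W=W_{\Z}\otimes\C$ and $\ef$ is a basis of $H^{\bullet}(X,W_{\Z})/\tors$, then
\[
\zeta^*(0,W)=\pm\prod_i|H^i(X,W_{\Z})_{\tors}|^{(-1)^i}\big/\det(\HH^{\bullet}(X,W),D_{\bullet},\ef)\;.
\]
\end{theorem}

\begin{proof}
All terms of a vanishing spectral sequence have Euler characteristic zero. A shift of degrees by $k$ therefore multiplies $\nu$ by $(-1)^k$. So the continuation, {\bf a} and {\bf b} follow from \eqref{factor} and theorem \ref{thm:L}.

For {\bf c} choose $\eta$ small enough for {\bf T3}, and a cover which is thin for all the modules $\Omega^k\otimes W$. Let $B^k_{\alpha}$ be the space of $W(U_{\alpha})$-valued holomorphic $k$-forms $f$ on the ball $Y_{\alpha}(r)$ such that $f$ and $\partial f$ are square integrable. We give it the graph norm, computed in the chart $\kappa_{x_{\alpha}}$. These spaces satisfy \eqref{between}.

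Each of them is the orthogonal sum of the finite dimensional spaces of forms which are homogeneous of weight $j$ under dilations, and $\partial$ preserves the weight. In weight $j\ge1$, contraction with the Euler vector field divided by $j$ is a contracting homotopy for $\partial$. Its $L^2$-norm is bounded uniformly in $j$. With $Z^k=\ker(\partial\mid B^k)$ we thus obtain exact sequences of coefficient systems
\begin{equation}\label{short}
0\longrightarrow Z^k\longrightarrow B^k\longrightarrow Z^{k+1}\longrightarrow0\;,
\end{equation}
where $Z^0_{\alpha}=W(U_{\alpha})$ and $Z^{p+1}=0$. They map to the short exact sequences of sheaves into which \eqref{derham} breaks. On cohomology these maps are bijective for $Z^0$ and for all $B^k$, and hence for all $Z^k$.

In all these spaces let the primed part consist of the weights $\le j_0$. The operators $F$ are compact, so $\|F''\|<1$ for large $j_0$. The sequences \eqref{short} respect the decompositions. By {\bf T2} and {\bf T3},
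\[
\tau(X,W)=\pm\bigotimes_k\tau(B^k)^{(-1)^k}\;.
\]
Now take the alternating product of the second formula in \eqref{leading} over the modules $\Omega^k\otimes W$, at $s_0=0$. This gives the first formula in {\bf c}. The second one follows by \eqref{integral}.
\end{proof}

\begin{remark}\em
If $Y$ is a point, then $\HH^{\bullet}(X,W)=H^{\bullet}(X,W)$. For the isometric flows of \cite{D}, the acyclicity of $\psi\,\cup$ is proved there without regularized determinants. So assertions {\bf b} and {\bf c} of that paper hold, up to sign, for the zeta function of the closed orbits. For the suspension of a Dehn twist of the torus, $\psi\,\cup$ is not acyclic and $D_2$ is needed. If $\HH^{\bullet}(X,W)=0$, the theorem is Fried's formula $\zeta(0,W)=\pm\tau(X,W)^{-1}$.
\end{remark}

We turn to the other integers. Let $\E$ be a flat $SL_2(\C)$-bundle on $X$ with a continuous invariant line subbundle $\E^u$ which the flow expands uniformly. It defines a boundary map to $Y=\PP^1$. The fibre of $\Oh(-1)$ is $\E^u$, and $\Omega^1=\Oh(-2)$. So the first condition of definition \ref{admissible} holds.

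Assume that $c_1(\E^u)$ is a torsion class. This is automatic if $\E$ and $\E^u$ are real. By the exponential sequence, some power $\Oh(-k)$ with $k\ge1$ has a cocycle $e^{-k\psi_{ij}}$ with $\psi\in H^1(X,\Oh)$. By the Kummer sequence,
\[
\Oh(-1)\cong\chi\otimes\Oh\tw{1}
\]
for a rank one local system $\chi$ of finite order. Since $\E^u$ is expanded, the system is admissible. In the real case we take $\psi$ as in example 2 of \ref{examples}, and then $\chi^2=1$. Define the {\em Selberg zeta function} by $Z(s,W)=L(s,\Oh\otimes W)$, and let $S^m$ be the $m$-th symmetric power of $\E$.

\begin{theorem}\label{thm:neg}
Let $W$ be a unimodular local system. For all sufficiently large integers $m$ the following assertions hold.\\[0.2cm]
{\bf a} There is a canonical isomorphism $H^{\bullet}(X,S^m\otimes W)\cong H^{\bullet}(X,\Oh(m)\otimes W)$. Through it, $\psi\,\cup$ and its higher differentials give a vanishing spectral sequence which starts from $H^{\bullet}(X,S^m\otimes W)$.\\[0.2cm]
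{\bf b} $\ord_{s=-m}Z(s,\chi^{-m}\otimes W)=\nu(H^{\bullet}(X,S^m\otimes W),D_{\bullet})$.\\[0.2cm]
{\bf c} The leading coefficient is given by
\[
\frac{Z^*(-m,\chi^{-m}\otimes W)}{Z(m+2,\chi^{m+2}\otimes W)}=\pm\det\bigl(H^{\bullet}(X,S^m\otimes W),D_{\bullet},\tau(X,S^m\otimes W)\bigr)^{-1}\;.
\]
The denominator on the left is given by the convergent series \eqref{defL}, and it tends to $1$ as $m\to\infty$.
\end{theorem}

\begin{proof}
By Bol's lemma, the operator $(d/dz)^{m+1}$ in a projective coordinate defines an $SL_2(\C)$-equivariant map $\Oh(m)\to\Oh(-m-2)$ on $\PP^1$. It is surjective, and its kernel consists of the polynomials of degree $\le m$. On $X$ we get an exact sequence
\begin{equation}\label{bol}
0\longrightarrow S^m\otimes W\longrightarrow\Oh(m)\otimes W\longrightarrow\Oh(-m-2)\otimes W\longrightarrow0\;.
\end{equation}
Its last two terms are $(\Oh\otimes\chi^{-m}\otimes W)\tw{-m}$ and $(\Oh\otimes\chi^{m+2}\otimes W)\tw{m+2}$. As $\chi$ has only finitely many powers, theorem \ref{thm:L} shows that the last term has no cohomology for large $m$. It also gives the statement about the denominator, and then {\bf a} and {\bf b}.

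For {\bf c} we repeat the proof of theorem \ref{thm:zero} with \eqref{bol} in place of \eqref{derham}. Choose the charts $\kappa_x$ projective. Let $B^1_{\alpha}$ consist of the square integrable $W(U_{\alpha})$-valued holomorphic functions on the disc. Let $B^0_{\alpha}$ consist of those $f$ for which $f^{(m+1)}$ is square integrable as well, with the graph norm. Integration is bounded on $B^1_{\alpha}$, so the sequence
\[
0\longrightarrow(S^m\otimes W)(U_{\alpha})\longrightarrow B^0_{\alpha}\longrightarrow B^1_{\alpha}\longrightarrow0
\]
is exact. Monomials of different degrees are orthogonal. As primed parts take the polynomials of degree $\le j_0+m+1$ in $B^0_{\alpha}$ and of degree $\le j_0$ in $B^1_{\alpha}$, for large $j_0$. Then {\bf T2} and {\bf T3} give $\tau(X,S^m\otimes W)=\pm\tau(B^0)\otimes\tau(B^1)^{-1}$, and \eqref{leading} gives the formula.
\end{proof}

For example, let $X$ be the unit tangent bundle of a closed oriented hyperbolic surface of genus $g$, with the geodesic flow, and let $\E$ come from a lift of the Fuchsian group to $SL_2(\R)$. Then $\varepsilon_{\gamma}=-1$, and $Z(2s,\C)$ is the classical Selberg zeta function. For even $m>0$ the Gysin sequence shows that $H^{\bullet}(X,S^m)$ lies in degrees one and two, each of dimension $(2g-2)(m+1)$. This number is also the known order of the trivial zero of $Z(s,\C)$ at $s=-m$. Comparison with {\bf b} shows that $E_2=0$ for large even $m$. So for this geodesic flow $\psi\,\cup$ is acyclic, and no higher differentials occur in {\bf b} and {\bf c}.

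\begin{cor}\label{volume}
Let $M$ be a closed oriented hyperbolic $3$-manifold and $N$ a closed connected manifold. Let $\phi$ be a smooth flow on $X=M\times N$ which is quasigeodesic for the projection to $M$. Let $\E$ come from a lift of the holonomy of $M$ to $SL_2(\C)$, and let $\E^u$ be the line given by the backward endpoint. Assume that $c_1(\E^u)$ is torsion, as is the case if $H^2(X,\Q)=0$. Then
\[
\lim_{m\to\infty}\frac{4\pi}{m^2}\log|Z(-m,\chi^{-m})|=\chi_{\mathrm{top}}(N)\vol(M)\;,
\]
where $\chi_{\mathrm{top}}$ is the Euler characteristic. In particular $\phi$ has a closed orbit if $\chi_{\mathrm{top}}(N)\ne0$.
\end{cor}

\begin{proof}
Each point $y$ of hyperbolic space defines a norm on $\C^2$, and $y\mapsto\log\|v\|^2_y$ is a Busemann function centred at the line of $v$. By the Morse lemma the flow therefore expands $\E^u$ uniformly, and theorem \ref{thm:neg} applies. For $m\ge1$ one has $H^{\bullet}(M,S^m)=0$, and by M\"uller \cite{Mu}, Corollary 1.2,
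\[
-\log|\tau(M,S^m)|=\frac{\vol(M)}{4\pi}\,m^2+O(m)\;.
\]
Filtering $X$ by the cells of $N$ shows that $H^{\bullet}(X,S^m)=0$ and $\tau(X,S^m)=\pm\tau(M,S^m)^{\chi_{\mathrm{top}}(N)}$. The limit formula follows from theorem \ref{thm:neg} {\bf c} with $W=\C$. If there were no closed orbits, all the functions $Z(s,\chi^{-m})$ would be identically $1$.
\end{proof}

\end{document}
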